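\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rT}{\mathcal{T}}
\newcommand{\rD}{\mathcal{D}}
\newcommand{\rA}{\mathcal{A}}
\newcommand{\rB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathtt{b}}
\newcommand{\td}{\mathtt{t}}
\newcommand{\lm}{\triangleleft}
\newcommand{\rmk}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vr}{\mathbf{r}}

\title{A Barrier to the Automated Approach to the Collatz Conjecture\\[1ex]
\large (Matrix Interpretations, Weighted Automata, and Normal Words)}
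\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yolcu, Aaronson, and Heule reduced the Collatz conjecture to the termination of an eleven-rule string rewriting system, and left open whether matrix interpretations can prove that it terminates. We show that they cannot. No natural, real, arctic, or tropical matrix interpretation, of any dimension, removes even one rule, and reversal and dependency pairs do not help. The reason is more general: if a Collatz-like map has two branches modulo powers of $2$, one of them expanding, then no lexicographic combination of weighted automata reading binary digits is a ranking function for it. This also rules out matrix proofs for their open problems modulo $8$ and for their formulation of Mahler's problem. Finally, we determine exactly which strongly connected restrictions of the Collatz map to residue classes modulo a power of $2$ have such ranking functions.
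\end{abstract}

\section{Introduction}

Consider the map on positive integers given by
\[
T(n)=\begin{cases} n/2 & \text{if } n\equiv 0 \pmod 2,\\ (3n+1)/2 & \text{if } n\equiv 1\pmod 2.\end{cases}
\]
The Collatz conjecture asserts that every trajectory of $T$ contains $1$. Yolcu, Aaronson, and Heule~\cite{YAH} built a string rewriting system $\rT$, acting on mixed binary--ternary numerals, that terminates exactly when the conjecture is true. Using SAT solvers to find matrix interpretations~\cite{EWZ,KW}, they proved several weaker statements, including the termination of every proper subsystem of $\rT$.

They also proved that natural matrix interpretations cannot succeed on an older system of Zantema~\cite{Zan05}, which writes numbers in unary. That proof depends on the powers of a single matrix and does not apply to $\rT$. Whether $\rT$ has a proof by matrix interpretations was left open~\cite[Section~6]{YAH}. We settle this question.

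Our results are the following.
\begin{itemize}
\item No matrix interpretation removes any rule from $\rT$ (Theorem~\ref{thm:T}). This holds in every dimension, for nonnegative real, arctic, and tropical coefficients, with or without reversal and dependency pairs.
\item The obstruction does not depend on the choice of rules. Under a mild hypothesis on a Collatz-like map, no finite lexicographic combination of weighted automata over these semirings, reading binary digits, decreases along the map (Theorem~\ref{thm:main}).
\item There is no multi-step matrix proof for the systems that encode the four conjectures modulo $8$ in~\cite{YAH}, for the two unsolved subsystems for odd trajectories, or for the system for Mahler's problem (Theorem~\ref{thm:challenges}).
\item The hypothesis is sharp. The restriction of $T$ to a strongly connected graph of residue classes has such a ranking function if and only if the graph is a single cycle or has no expanding cycle (Theorem~\ref{thm:dichotomy}).
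\end{itemize}

The idea is that an automaton cannot tell two random-looking numbers apart, except by their lengths and their ends. We construct trajectories on which the length grows by a constant factor, while the digits look random at both the start and the finish. A ranking function cannot grow with the length on such numbers, and a pumping argument controls it on the others. It is then essentially constant on our trajectories, so it does not rank them. These results concern proof methods, and say nothing about the truth of the conjecture.

\section{Preliminaries}

\subsection{Rational Functions}

We identify a positive integer with its binary expansion, most significant digit first, and write $|w|$ for the length of a word $w$. We use three semirings: the \emph{real} semiring $(\R_{\ge0},+,\times)$, which contains the natural numbers, the \emph{arctic} semiring $(\R\cup\{-\infty\},\max,+)$, and the \emph{tropical} semiring $(\R\cup\{\infty\},\min,+)$.

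A function $f$ on words is \emph{rational} if $f(w)=\mathbf a M_w\mathbf b$, where $\mathbf a$ and $\mathbf b$ are vectors and $M_w$ is the product of square matrices assigned to the letters of $w$, all over one of these semirings. The indices of the matrices are the \emph{states} of a weighted automaton, and $f(w)$ is a semiring sum over paths. Rationality is preserved by reversal, by attaching a fixed prefix or suffix to the argument, and by restriction to a regular language, with the zero of the semiring as the value elsewhere~\cite{BR}.

The \emph{size} of $f$ is $\varphi=\log f$ in the real case, $\varphi=f$ in the arctic case, and $\varphi=-f$ in the tropical case. In the tropical case we negate all coefficients, so that $\varphi$ is arctic. The next lemma is standard (compare~\cite{WS}).

\begin{lemma}\label{lem:growth}
Let $f$ be a real or arctic rational function.
\begin{enumerate}
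\item[(i)] Either there are $c,C>0$ and, for all large $N$, words $v_N$ with $N\le|v_N|\le CN$ and $\varphi(v_N)\ge cN$, or else $f$ is bounded by a polynomial in the length (real case) or bounded above (arctic case).
\item[(ii)] If $f$ is arctic and bounded above and below on a regular language, then it takes finitely many values there, each on a regular set.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete the states that lie on no accepting path. If a diagonal entry of some $M_v$ exceeds the unit of the semiring, then words $v'v^Nv''$ give the first alternative. Suppose there is no such entry. In the real case, entries within a strongly connected component are bounded, since fixed words close them up to diagonal entries. A path changes component boundedly often, which gives a polynomial bound. In the arctic case no cycle has positive weight, so $f$ is bounded above.

For (ii), restrict $f$ to the language first. There is no positive cycle, so reweighting by longest-path potentials makes every transition weight nonpositive. Paths of weight at least $-C$ then have finitely many possible partial weights, which a finite automaton can track.
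\end{proof}

We also use three facts about the minimal ideal $I$ of a finite monoid $\cM$~\cite{Pin}. If $e\in I$ is idempotent, then $e\cM e$ is a group. Any element of $e\cM$ can be taken to any other by right multiplication. If all $\omega$th powers in $\cM$ are idempotent, then
\begin{equation}\label{eq:omega}
(ab)^\omega a=a\qquad\text{for all } a\in I,\ b\in\cM .
\end{equation}

\subsection{Branches and Ranking Functions}

\begin{definition}[Branch]
A \emph{branch} is a partial map $qm+r\mapsto pm+s$, where $q$ is a power of $2$, $p$ is odd, $0\le r<q$, and $0\le s<p$. It is \emph{expanding} if $p>q$. A partial map \emph{has} this branch if it agrees with it for all large $m$.
\end{definition}

For example, $T$ has the branches $2m\mapsto m$ and $2m+1\mapsto3m+2$. A branch $(q,r,p,s)$ followed by a branch $(q',r',p',s')$ is a branch with parameters $qq'$ and $pp'$. Indeed, $pm+s\equiv r'\pmod{q'}$ means $m=q'm'+a$ for a unique $0\le a<q'$. Then $pa+s=q'b+r'$ with $0\le b<p$, and the composite is $qq'm'+(qa+r)\mapsto pp'm'+(p'b+s')$.

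\begin{definition}[Ranking]
A \emph{weight function} is a rational function whose value at every positive integer lies in $[0,\infty)$. Given weight functions $f_1,\dots,f_h$, possibly over different semirings, write $n\succ n'$ if for some $a$ we have
\[
f_a(n)\ge f_a(n')+1\quad\text{and}\quad f_b(n)\ge f_b(n')\ \text{ for all } b<a .
\]
The tuple \emph{ranks} a partial map $g$ if $n\succ g(n)$ for all large $n$ in its domain.
\end{definition}

Note that $\succ$ is transitive.

\subsection{Normal Words}

Let $\operatorname{occ}_v(w)$ count the occurrences of $v$ in $w$, and put
\[
\Delta(w)=\sum_{v\in\{0,1\}^+}4^{-|v|}\left|\frac{\operatorname{occ}_v(w)}{|w|}-2^{-|v|}\right| .
\]
A sequence of words $w=w(t)$ is \emph{normal} if $|w|\to\infty$ and $\Delta(w)\to0$. We usually suppress $t$. The second part of the next lemma is a form of the theorems of Agafonov~\cite{Aga} and Schnorr and Stimm~\cite{SS}.

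\begin{lemma}\label{lem:windows}
\begin{enumerate}
\item[(i)] Let $w$ be a sequence of random words with nonrandom lengths tending to infinity. Suppose that, for every $L$, the factor of length $L$ at a uniformly random position tends in law to the uniform distribution. Then $\E\Delta(w)\to0$.
\item[(ii)] Let a strongly connected deterministic automaton, with stationary distribution $\pi$ under uniform input, read a normal sequence $w$. Fix $c>0$. In every factor of length at least $c|w|$, the proportion of positions at which the state is $\sigma$ and the next letters spell $v$ tends to $\pi(\sigma)2^{-|v|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v$ and $\eps>0$. By the ergodic theorem for finite Markov chains, if $L$ is large, then all but an $\eps$-fraction of the words of length $L$ show the stated proportions to within $\eps$, from every starting state. In (ii), eventually at most $2\eps|w|$ windows of length $L$ are exceptional. Average over the windows and let $\eps\to0$. For (i), argue in expectation with a one-state automaton.
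\end{proof}

\section{Nonexistence of Rational Ranking Functions}

\begin{theorem}\label{thm:main}
Let $g$ be a partial map that has two branches with disjoint domains, at least one of them expanding. Then no tuple of weight functions ranks $g$.
\end{theorem}

Let $A$ be the expanding branch and $B$ the other one. For large $j$, the composites $A^jB$ and $BA^j$ are expanding branches with the same $p$ and $q$ and with disjoint domains. A tuple that ranks $g$ also ranks them. So throughout this section we assume that $g$ consists of
\[
qm+r_0\mapsto pm+s_0,\qquad qm+r_1\mapsto pm+s_1,\qquad r_0\ne r_1,\quad p>q=2^k .
\]
For bits $\eps_1,\dots,\eps_b$, applying the corresponding branches in order gives a branch
\[
q^bm+r(\eps_1\dots\eps_b)\mapsto p^bm+s(\eps_1\dots\eps_b).
\]
Different bit strings give different residues $r(\eps_1\dots\eps_b)$.

\subsection{Normal Trajectories}

Number the digit positions from the right, starting at $0$. Let $R(a,b)$ be the word in positions $ka,\dots,kb-1$ of $r(\eps_1\dots\eps_b)$, padded with zeros. Only $2^b$ of the $q^b$ residues occur, yet their digits look random. The proof adapts the method of Host~\cite{Host}.

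\begin{lemma}\label{lem:host}
If the bits $\eps_i$ are independent and uniform, then $\E[\Delta(R(a,b))\mid\eps_1,\dots,\eps_a]\to0$ as $b-a\to\infty$, uniformly in $a$ and in $\eps_1,\dots,\eps_a$.
\end{lemma}
\begin{proof}
Put $\theta_i=r(\eps_1\dots\eps_i)/q^i\in[0,1)$. Its leading binary digits are those in positions $ki-1,ki-2,\dots$. By Lemma~\ref{lem:windows}(i), it suffices to show that $\theta_i$, with $i$ uniform in $(a,b]$, tends in conditional law to the uniform distribution.

Fix integers $u\ne0$ and $L\ge1$, and let $i=c+L$ with $c\ge a$. Write $r(\eps_1\dots\eps_i)=r(\eps_1\dots\eps_c)+q^c\xi$. Then $\theta_i=\xi/q^L+O(q^{-L})$ and
\[
p^c\xi+s(\eps_1\dots\eps_c)\equiv\eta\pmod{q^L},\qquad\text{where }\eta=r(\eps_{c+1}\dots\eps_{c+L}).
\]
The residue $\eta$ is independent of $\eps_1,\dots,\eps_c$ and uniform on $2^L$ values. Put $\chi(x)=\E\exp(2\pi\mathrm{i}x\eta/q^L)$ for $x$ modulo $q^L$. We obtain
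\[
\bigl|\E[\exp(2\pi\mathrm{i}u\theta_i)\mid\eps_1,\dots,\eps_c]\bigr|\le|\chi(up^{-c})|+O(|u|q^{-L}).
\]
Parseval's identity gives $\sum_x|\chi(x)|^2=q^L2^{-L}$. The order of $p$ modulo $q^L$ is at least $q^L/p^2$, and multiplication by $u$ is at most $|u|$-to-one modulo $q^L$. Hence the mean of $|\chi(up^{-c})|^2$ over a period in $c$ is at most $p^2|u|2^{-L}$. Let $b-a\to\infty$, then $L\to\infty$, and apply Weyl's criterion.
\end{proof}

Call a word \emph{$Y$-free} if it does not contain $Y$. By the lemma, a block $R(a,b)$ of a suitable fixed length contains $Y$ with conditional probability at least $1/2$. So the probability that a given window of length $l$ is $Y$-free decays exponentially in $l$.

\begin{lemma}\label{lem:traj}
Let $x$ be a word beginning with $1$, and let $Y$ be a word containing both digits. There is a word $y$ containing $Y$ such that the following holds for every $K$. There are integers $w_0(t),\dots,w_K(t)$, defined for infinitely many $t$, with $w_{j+1}=g^t(w_j)$ and these properties as $t\to\infty$.
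\begin{enumerate}
\item[(i)] Each $w_j$ begins with $x$ and ends with $y$. For every $L$, its first $L$ and last $L$ digits are eventually independent of $j$ and $t$.
\item[(ii)] $|w_j|/t\to c_j$, where $kK+1<c_0<\dots<c_K$.
\item[(iii)] Each $w_j$ is normal.
\item[(iv)] Let $\gamma_i$ be the length of the longest $Y$-free factor of $w_j$ containing position $i$, and let $d_i$ be one plus the distance from $i$ to the nearer end. Then $\gamma_i=O(\sqrt{d_i})$, and $\sum_i\gamma_i^\kappa=O(t)$ for every $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:host}, some choice of bits gives a word $y=R(0,t_1)$ containing $Y$. Let $H=K+1$, and let $t\to\infty$ so that the distance from $t\log_2p$ to the nearest integer tends to $0$. Put $N=\lceil Ht\log_2p\rceil$ and $t_0=\lfloor\log\log t\rfloor$.

Choose $m$ uniformly from $[2^N,2^{N+1})$. Independently, choose $H$ blocks of $t$ bits $\eps_i$. The first $t_0$ bits are the same in all blocks, and otherwise the bits are independent and uniform. Let $w_0=q^{Ht}m+r(\eps_1\dots\eps_{Ht})$. Then
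\[
w_j=q^{(H-j)t}(Pm+\sigma)+r(\eps_{jt+1}\dots\eps_{Ht}),\qquad P=p^{jt}\le 2^N,
\]
where $0\le\sigma<P$ depends only on the bits. This gives (ii).

From right to left, $w_j$ splits into boundedly many pieces.
\begin{itemize}
\item First come $H-j$ blocks of $kt$ digits. In every block but the lowest, call the lowest $kt_0$ digits \emph{exceptional}. Lemma~\ref{lem:host} applies to the remainder of each block.
\item The lowest $N$ digits of $Pm+\sigma$ are uniform, as $P$ is odd.
\item The number $\lfloor(Pm+\sigma)/2^N\rfloor$ lies in $[P,2P)$ and takes each value with probability at most $2/P$. So its lowest $\lfloor\log_2P\rfloor$ digits have density at most $4$ with respect to the uniform law. At most two digits remain.
\end{itemize}
It follows that $\E\Delta(w_j)\to0$.

In each nonexceptional piece, the probability that a window is $Y$-free decays exponentially in its length. Suppose that position $i$ is at distance at least $Hkt_0$ from the exceptional digits. Then every window containing $i$ is at least half nonexceptional, so a fixed fraction of it lies in one such piece. Hence $\E\theta^{\gamma_i}=O(1)$ for some fixed $\theta>1$. The other $O(t_0)$ positions have $\E\theta^{\gamma_i}=e^{O(t_0)}$, and $d_i$ of order $t$. Therefore
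\begin{equation}\label{eq:gaps}
\E\sum_i\theta^{\gamma_i}\bigl(t^{-1}+d_i^{-2}\bigr)=O(1).
\end{equation}

With probability $2^{-t_1}$, the common bits make every $w_j$ end with $y$. Up to a power of $2$, each $w_j$ equals $(1+o(1))m$. So every $w_j$ begins with $x$ if $m/2^N$ lies in the middle third of the dyadic interval given by $x$. These two events are independent, and their probabilities are bounded below. By Markov's inequality, we can choose outcomes in both events for which $\Delta(w_j)\to0$ and the sums in~\eqref{eq:gaps} stay bounded. This gives (iii) and (iv).

Pass to a subsequence on which the digits at both ends of every $w_j$ converge. The limits at the right end agree because $t_0\to\infty$. The limits at the left end are expansions of one real number. By (iv), each contains both digits infinitely often, so they agree as well.
\end{proof}

\subsection{Cutting Words into Segments}\label{sec:segments}

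From now on, suppose for a contradiction that $(f_1,\dots,f_h)$ ranks $g$.

\paragraph{Classes.}
Let $\mu(w)$ be the tuple of Boolean support patterns of the matrices $M_w$ of all the $f_a$. This is a morphism onto a finite monoid $\cM$. Choose an idempotent $e$ in the minimal ideal that is the image of a word $z_0$ beginning with $1$, and let $\Omega=\mu^{-1}(e)$.

For a given $f_a$, all $M_v$ with $v\in\Omega$ have the same support, which is a transitive relation on the states. A \emph{class} is a strongly connected component of this relation that contains a loop. For a class $C$, the block $M_v^C$ has full support, and $v\mapsto M_v^C$ is multiplicative on $\Omega$.

In the real case, call $C$ \emph{critical} if all these blocks have spectral radius $1$. Call it \emph{damped} if they all have spectral radius at most $1$, and some $M^C_{v_C}$ has spectral radius less than $1$. In both cases the blocks are bounded, since $M_v(i,j)M_{z_0}(j,i)\le M_{vz_0}(i,i)\le1$ for $i,j\in C$. Let $z\in\Omega$ be $z_0$ followed by high powers of all the words $v_C$. We can then assume that the row sums of $M_u^C$ are at most $1/2$ for every damped $C$ and every $u\in z\Omega z$.

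\paragraph{Cuts.}
Let $S_1=1^{6|z|}0zz$ and $S_2=zz10^{6|z|}$. Occurrences of $S=S_1S_2$ cannot overlap, because $1^{6|z|}$ occurs in $S$ only at the start and $S$ ends with $0$. In a word beginning with $z$, the point between $S_1$ and $S_2$ in an occurrence of $S$ is a \emph{cut} if the prefix up to that point lies in $\Omega$.

After the initial $z$, the image of the prefix moves in the strongly connected automaton $e\cM$. Since $e\mu(S_1)$ lies in the group $e\cM e$, some state is taken to $e$ by $S_1$. So from each state some word produces a cut. Treating the states one after another, and prefixing $z$, we get a word $Y$ every occurrence of which contains a cut in its interior. Let $y$ be given by Lemma~\ref{lem:traj} for this $Y$ and $x=zzz$.

\paragraph{A pair of trajectory points.}
Consider the regular languages $z\Omega y'$, where $y'$ is a suffix of $y$. Whenever an arctic or tropical $f_a$ is bounded on one of them, consider also its level sets there, which are regular by Lemma~\ref{lem:growth}(ii). Let $\nu$ be a morphism onto a finite monoid $\cN$ that recognizes all these finitely many languages.

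Apply Lemma~\ref{lem:traj} with $K=|\cN|$. After passing to a subsequence, there are fixed $i<j$ for which
\[
W=w_i\quad\text{and}\quad W'=w_j=g^\tau(W),\qquad\tau=(j-i)t,
\]
have the same image under $\nu$, independent of $t$. The word $W$ has a cut at an occurrence of $S$ inside $y$. We may assume that the suffix $y'$ following this cut is fixed. Then $W\in z\Omega y'$, and so $W'\in z\Omega y'$.

\begin{definition}[Extension]
An \emph{extension} of $W$ is a sequence $V$ of words of length $t^{O(1)}$ such that $\nu(V)=\nu(W)$, and $V$ shares with $W$ a prefix and a suffix of length at least $t$. Extensions of $W'$ are defined in the same way. We call $(V,V')$ a \emph{good pair} if $V$ extends $W$, $V'$ extends $W'$, and $V'=g^\tau(V)$.
\end{definition}

In particular, $(W,W')$ is a good pair. The cuts split any extension $w$ as
\[
w=z\,u_1u_2\cdots u_n\,y'.
\]
The \emph{segments} $u_b$ are $Y$-free and lie in $z\Omega z$. By cancellation in $e\cM e$, an occurrence of $S$ to the left of $y'$ gives a cut exactly when the factor from its midpoint to the start of $y'$ lies in $\Omega$. So cuts can be located from either end. By Lemma~\ref{lem:traj}(i) and (iv), any fixed number of first and last segments are eventually the same for all extensions, and independent of $t$. For $w=W$ and $w=W'$, Lemma~\ref{lem:traj}(iv) also gives
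\begin{equation}\label{eq:moments}
\sum_b|u_b|^\kappa=O(n)\ \text{ for every }\kappa,\qquad |u_1\cdots u_s|+|u_{n-s+1}\cdots u_n|=O(s^2).
\end{equation}
Here we used that $n$ has order $|w|$, which is part of the next lemma.

\begin{lemma}\label{lem:stats}
Let $w$ be a normal extension. Then $n/|w|$ tends to a positive constant and $\max_b|u_b|=o(n)$. Let $\psi$ be a function of $J$ consecutive segments that is at most a constant times their total length in absolute value. Then
\[
\frac1n\sum_{b\le\lambda n}\psi(u_{b+1},\dots,u_{b+J})\to\lambda\bar\psi
\]
uniformly in $\lambda\in[0,1]$, where terms with $b+J>n$ are omitted. The limits do not depend on $w$.
\end{lemma}
\begin{proof}
Whether a position is a cut followed by given segments depends only on a bounded window and on the state in $e\cM$ at the start of that window. By Lemma~\ref{lem:windows}(ii), such positions have a limiting frequency, the same in all factors of proportional length. The frequency of cuts is positive. Segments are $Y$-free, so by normality those longer than $L$ cover a proportion of $w$ whose upper limit tends to $0$ as $L\to\infty$. Truncate $\psi$ to segments of length at most $L$ and let $L\to\infty$.
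\end{proof}

\subsection{Growth on Normal Words}

Fix one function $f=f_a$. For $v\in\Omega$ write
\[
F(v)=f(zvy')=\alpha M_v\beta,\qquad\alpha=\mathbf aM_z,\quad\beta=M_{y'}\mathbf b,
\]
and let $\Phi$ be the size of $F$. Since $y'$ begins with $z$, multiplication by $M_v$ preserves the supports of $\alpha$ and $\beta$. Consequently,
\begin{equation}\label{eq:sandwich}
\Phi(v'vv'')=\Phi(v)+O(|v'|+|v''|)\qquad\text{for }v',v,v''\in\Omega .
\end{equation}
Call a state \emph{useful} if it lies in both supports. A path contributing to $F(u_1\cdots u_n)$ is in a useful state at both ends of every segment. We discard all other states, and observe paths only at the ends of segments. A path then visits each class during a single time interval, and each state outside the classes at most once.

For a class $C$ and $u\in z\Omega z$, let $\varphi_C(u)$ be the size of the largest entry of $M_u^C$. Since $M_z^C$ has full support, all entries of $M_u^C$ have size $\varphi_C(u)+O(1)$. Hence
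\begin{equation}\label{eq:additive}
\varphi_C(uu')=\varphi_C(u)+\varphi_C(u')+O(1),\qquad\varphi_C(u)=O(|u|).
\end{equation}

\begin{lemma}\label{lem:linear}
There are constants $\Lambda_C$ such that every normal extension $w$ satisfies $\varphi_C(u_1\cdots u_n)/|w|\to\Lambda_C$ and $\varphi(w)/|w|\to\Lambda$. Here $\Lambda$ is the maximum of $\Lambda_C$ over the useful classes, or $-\infty$ if there are none.
\end{lemma}
\begin{proof}
Group the segments into runs of $J$, apply~\eqref{eq:additive}, and average over the $J$ possible offsets. This gives
\[
\varphi_C(u_{b'+1}\cdots u_{b''})=\frac1J\sum_{b'\le b\le b''-J}\varphi_C(u_{b+1}\cdots u_{b+J})+O(n/J)+o(n).
\]
Apply Lemma~\ref{lem:stats} and let $J\to\infty$. The left side is then $\Lambda_C|w|(b''-b')/n+o(n)$, uniformly in $b'<b''$. Paths that stay in one class give the lower bound on $\varphi(w)$. For the upper bound, a path has boundedly many steps that do not stay inside a class, and each has size $o(n)$. There are only $n^{O(1)}$ ways to place these steps.
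\end{proof}

In the real case we need a finer statement.

\begin{lemma}\label{lem:poly}
Suppose that $f$ is real and that $F$ is polynomially bounded on $\Omega$. There are an integer $D\ge0$ and a number $c\ge0$, with $c>0$ if $D\ge1$, such that $f(W)/|W|^D$ and $f(W')/|W'|^D$ both tend to $c$. If $D=0$, then $f(V)\to c$ for every extension $V$ of $W$ or $W'$.
\end{lemma}
\begin{proof}
The vectors $\alpha$ and $\beta$ are positive on the useful states, so all entries of $M_v$ are polynomially bounded on $\Omega$. Taking powers of $v$ shows that every useful class is critical or damped. A path consists of \emph{stays} in distinct critical classes $C_0,\dots,C_j$, together with \emph{transfers} before, between, and after them.

\emph{Stays.} Let $C$ be critical. By the Perron--Frobenius theorem, the powers of $M_z^C$ converge to $\vr\vl$, where $\vr$ is a positive column and $\vl$ is a positive row. For $v\in\Omega$, the matrix $M_v^C(M_z^C)^i$ has spectral radius $1$ for all $i$. Letting $i\to\infty$ gives
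\[
\vl M_v^C\vr=1 .
\]
In particular, the entries of $M_u^C$ for $u\in z\Omega z$ lie between two positive constants.

Let $B$ be the product of the blocks of at least $2J$ consecutive segments, and let $B_1$ and $B_2$ be the products of the first $J$ and the last $J$ of them. By Birkhoff's theorem~\cite{Bir}, a positive matrix maps the positive cone to a set of finite diameter in Hilbert's projective metric, and contracts that metric by a factor less than $1$. Every segment contributes a factor $M_z^C$. So there are $\delta_J\to0$ such that, up to factors $1+O(\delta_J)$, the columns of $B$ are proportional to $B_1\vr$ and its rows are proportional to $\vl B_2$. Multiplying by $\vl$ and $\vr$ determines the constant, and entrywise we get
\begin{equation}\label{eq:stay}
B=(1+O(\delta_J))\,(B_1\vr)(\vl B_2).
\end{equation}

\emph{Transfers.} Consider a transfer across $s$ given segments of total length $L\ge s\ge1$. All but boundedly many of its steps take place inside damped classes. Its total weight is therefore $O(2^{-s}L^\kappa)$ for a fixed $\kappa$.

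Let $w$ be $W$ or $W'$. By~\eqref{eq:moments} and the power mean inequality, these bounds sum, over all placements and all $s$, to $O(n)$ for a transfer between two critical classes. They sum to $O(1)$ for an initial or final transfer, which may also be empty. The same holds with $\kappa+1$ in place of $\kappa$. So the transfers with $L>J$ contribute only $O(n/J)$ and $O(1/J)$, respectively. Paths that visit $j+1$ critical classes have total weight $O(n^j)$, and paths that visit none have total weight $o(1)$.

\emph{Main term.} If there is no critical class, take $D=c=0$. Otherwise let $D+1$ be the largest number of critical classes in a chain of the support relation. Discard the paths that visit fewer critical classes, those with a transfer of length greater than $J$, and those with a stay of fewer than $2J$ segments. The total error is $O(n^D/J)+o(n^D)$. By~\eqref{eq:stay}, the remaining paths through a given chain $C_0,\dots,C_D$ have total weight
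\[
(1+O(\delta_J))\,\psi_{\rm in}\,\psi_{\rm out}\sum_{b_1<\dots<b_D}\psi_1(b_1)\cdots\psi_D(b_D)+o(n^D).
\]
Here $b_i$ is the time at which the path leaves $C_{i-1}$. For fixed $J$, the factor $\psi_i(b)$ is a bounded function of the segments within distance $2J$ of $b$. The factors $\psi_{\rm in}$ and $\psi_{\rm out}$ depend on the first and last $2J$ segments, so they are eventually constant and the same for $W$ and $W'$.

By Lemma~\ref{lem:stats}, the sum is $n^D\bar\psi_1\cdots\bar\psi_D/D!+o(n^D)$. Thus $f(w)/n^D=c_J+O(\delta_J+1/J)+o(1)$, with the same $c_J$ for both sequences. Letting $J\to\infty$ shows that they have a common limit. This limit is positive. Indeed, consider paths that start in $C_0$, end in $C_D$, and jump directly from each class to the next during a segment of bounded length. Their total weight is at least a constant times $n^D$.

\emph{Extensions.} If $D=0$, only initial and final transfers occur. An extension shares at least $c't$ segments at each end with $W$ or $W'$, for some $c'>0$, and has length $t^{O(1)}$. So its first $s$ and last $s$ segments have total length $s^{O(1)}$ for all $s$. The same estimates apply and give the same limit.
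\end{proof}

\subsection{Pumping a Trajectory}

Normal words could miss rare patterns on which $f$ is very large. The next lemma plants such a pattern at the end of a trajectory whose start is still normal.

\begin{lemma}\label{lem:pump}
Suppose that $f$ is real or arctic, and that the first alternative of Lemma~\ref{lem:growth}(i) holds for $F$ on $\Omega$. Then there are $c>0$ and a good pair $(V,V')$ such that $V$ is normal and $\varphi(V')\ge c|V|$ for large $t$.
\end{lemma}
\begin{proof}
Let $v_N\in\Omega$ be the words from Lemma~\ref{lem:growth}(i). Write $W=q^\tau m+r$ and $W'=Pm+s$, where $P=p^\tau$. The word $m$ is a prefix of $W$ of length at least $t$. By normality, $m$ and $W'$ eventually contain every fixed word, so $\nu(m)$ and $\nu(W')$ lie in the minimal ideal of $\cN$.

For $N\in\{t^2,t^3,\dots,t^{|\cN|^2+2}\}$ we construct a word
\[
X_N=W'\,x_1\,x_2\,v_N\,z\,x_3 .
\]
The words $x_1$ and $x_3$ have length $\lceil\log_2P\rceil$. The word $x_2$ is taken from a fixed finite list so that $W'x_1x_2\in\Omega$, and $x_3$ is chosen so that $P$ divides $X_N$.

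To choose $x_1$, consider the long division of $X_N$ by $P$. Suppose the remainder just before $v_N$ were uniform modulo $P$. It would then be uniform at every position of $v_N$. Each window of $L$ quotient digits has the form $\lfloor(2^L\rho+b)/P\rfloor$, with $\rho$ this uniform remainder and $b$ fixed, so it would be asymptotically uniform. By Lemma~\ref{lem:windows}(i), the quotient digits produced along $v_N$ have $\Delta=o(1)$ for all but $o(P)$ initial remainders. The choice of $x_1$ realizes any remainder, and each $x_2$ in the list permutes the remainders. So we can choose $x_1$ such that $\Delta=o(1)$ whichever $x_2$ is needed.

Let $Q_N$ be the binary expansion of $X_N/P$ followed by $|W'|-|m|$ zeros. It begins with $m$ and has length $|X_N|$. Two of our values $N'<N$ have $\nu(X_{N'})=\nu(X_N)$ and $\nu(Q_{N'})=\nu(Q_N)$. With $\omega$ as in~\eqref{eq:omega} for $\cN$, define the concatenations
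\[
V=Q_N\,Q_{N'}^{\,\omega-1}\,W,\qquad V'=X_N\,X_{N'}^{\,\omega-1}\,W'.
\]
Long division of $V'$ by $P$ gives the quotient $Q_NQ_{N'}^{\omega-1}m$ and the remainder $s$. Hence $V'=g^\tau(V)$. By~\eqref{eq:omega}, $\nu(V)=\nu(W)$ and $\nu(V')=\nu(W')$. So $(V,V')$ is a good pair.

Since $N\ge tN'\ge t^3$, all but $o(N)$ digits of $V$ are the quotient digits along $v_N$. Thus $V$ is normal, and $|V|=O(N)$. Finally, write $V'=z\,v'v_Nv''\,y'$, where $zv'=W'x_1x_2$. Then $v'\in\Omega$. Also $v''\in\Omega$, because $v''$ begins with $z$ and $V'\in z\Omega y'$. Both words have length $o(N)$, so~\eqref{eq:sandwich} gives $\varphi(V')\ge\Phi(v_N)-o(N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call $f_a$ \emph{flat} if $f_a(V)-f_a(V')\to0$ for every good pair. Every good pair satisfies $V\succ V'$ for large $t$, so the $f_a$ cannot all be flat. We get a contradiction by proving, by induction on $a$, that they are.

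Suppose that $f_1,\dots,f_{a-1}$ are flat, and let $f=f_a$. None of the earlier functions drops by $1$ on a good pair when $t$ is large. Therefore
\begin{equation}\label{eq:monotone}
f(V)\ge f(V')\qquad\text{for every good pair and all large }t .
\end{equation}
Recall that $W$ and $W'$ are normal and that $|W'|/|W|$ tends to a limit greater than $1$. By Lemma~\ref{lem:linear} and~\eqref{eq:monotone}, $\Lambda\le0$ in the real case. In the other two cases, using also $f\ge0$, we get $\Lambda=0$.

\emph{Real case.} The pair in Lemma~\ref{lem:pump} would have $\varphi(V)\le o(|V|)$ by Lemma~\ref{lem:linear}, contradicting~\eqref{eq:monotone}. So $F$ is polynomially bounded on $\Omega$, and Lemma~\ref{lem:poly} applies. If $D\ge1$, then $f(W')>f(W)$ for large $t$, again contradicting~\eqref{eq:monotone}. Hence $D=0$, and $f$ is flat.

\emph{Arctic case.} The same use of Lemma~\ref{lem:pump} shows that $F$ is bounded above on $\Omega$. It is also nonnegative. So $\nu$ recognizes the level sets of $f$ on $z\Omega y'$, and $f(V)=f(V')$ for every good pair.

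\emph{Tropical case.} Choose a useful class $C$ with $\Lambda_C=0$. Since $\Phi\le0$, the function $\varphi_C$ is bounded above on $z\Omega z$. Let $u\in z\Omega z$. By Lemma~\ref{lem:windows}(ii), $W$ has linearly many disjoint occurrences of $z^3uz^3$ preceded by a prefix in $\Omega$. Ignoring those near the ends, they factor $u_1\cdots u_n$ into copies of $u$ alternating with other words of $z\Omega z$. If $\varphi_C(u)$ were below a suitable constant, \eqref{eq:additive} would give $\Lambda_C<0$. So $\varphi_C$ is also bounded below. Hence $F$ is bounded on $z\Omega z$, and on $\Omega$ by~\eqref{eq:sandwich}. We conclude as in the arctic case. \qed

\section{Nonexistence of Proofs via Matrix Interpretations}

\subsection{The Collatz System}

The system $\rT=\rD_T\cup\rA\cup\rB$ of~\cite{YAH} has binary digits $\bd_0,\bd_1$, ternary digits $\td_0,\td_1,\td_2$, and end markers $\lm,\rmk$, where $\lm$ also stands for a leading $1$. Its rules are
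\begin{align*}
\rD_T&=\{\bd_0\rmk\to\rmk,\quad\bd_1\rmk\to\td_2\rmk\},\\
\rA&=\{\bd_i\td_j\to\td_{j'}\bd_{i'}\mid 3i+j=2j'+i'\},\\
\rB&=\{\lm\td_0\to\lm\bd_1,\quad\lm\td_1\to\lm\bd_0\bd_0,\quad\lm\td_2\to\lm\bd_0\bd_1\}.
\end{align*}
A string is \emph{canonical} if it consists of $\lm$, some digits, and $\rmk$. Let $\langle n\rangle$ be the canonical string that represents $n$ in binary. For $n\ge2$ there is a derivation from $\langle n\rangle$ to $\langle T(n)\rangle$. It applies a \emph{dynamic} rule from $\rD_T$, moves any ternary digit to the left with $\rA$, and eliminates it with $\rB$.

\begin{definition}[Measure]
A \emph{measure} is a rational function on strings with values in $[0,\infty)$ on canonical strings. It orients a rule \emph{weakly} if no application of the rule to a canonical string increases it, and \emph{strictly} if every such application decreases it by at least $1$.
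\end{definition}

A matrix interpretation assigns to each symbol $\sigma$ an affine map $[\sigma]$ over a semiring. Fix a vector $\mathbf x$ in its carrier. The first coordinate of $[s](\mathbf x)$ is a rational function of the string $s$, as one sees by adding a constant coordinate. After scaling, it is a measure. This gives the following correspondence, for natural~\cite{EWZ}, real~\cite{ZM}, arctic~\cite{KW}, and tropical interpretations alike.
\begin{itemize}
\item A rule removal step gives a measure that orients all rules weakly and the removed rules strictly.
\item So does a step for the reversed system, since reversal preserves rationality.
\item So does a top termination step for $\rB$, or for $\rD_T$ after reversal. On canonical strings these rules apply only at the relevant end, so weak monotonicity suffices.
\item The dependency pairs~\cite{AG} of $\rT$ include the three rules of $\rB$ with $\lm$ marked, and all of $\rD_T\cup\rA$ is usable for them. Interpreting $\lm$ as its marked version turns the removal of one of these pairs into a step of the previous kind. The same applies to the two marked rules of $\rD_T$ after reversal.
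\end{itemize}
The following theorem excludes all these steps.

\begin{theorem}\label{thm:T}
A measure that orients all rules of $\rT$ weakly orients none of them strictly.
\end{theorem}
\begin{proof}
Let $n$ be large and odd, and let $l$ be the number formed by its lowest $i$ digits. Comparing values shows that, after passing these digits, the moving ternary digit is $\td_c$ with $c=\lfloor(3l+1)/2^i\rfloor$. If these $i$ digits begin with $v_0=00$, $v_1=100$, or $v_2=11$, then $c$ is $0$, $1$, or $2$, respectively. So the derivation uses the rule for $\lm\td_c$ if $n$ begins with $1v_c$. It uses the rule for $\bd_j\td_c$ if $n$ begins with $1jv_c$.

An odd step adds $\log_2(3/2)+o(1)$ to $\log_2n$, and $\log_2(3/2)$ is irrational. Hence there is $L\ge1$ such that any $L$ consecutive odd steps from a large number meet all nine of these prefixes. Consider $L$ odd steps followed by an even and an odd step, in either order. This gives two branches with disjoint domains, and they are expanding because $3^{L+1}>2^{L+2}$. For large $n$, the derivation for each branch uses all eleven rules. If some rule were oriented strictly, the measure of $\langle n\rangle$ would rank both branches, contrary to Theorem~\ref{thm:main}.
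\end{proof}

\subsection{The Challenge Problems}

The other systems that we consider from~\cite{YAH} keep $\rA\cup\rB$ and change the dynamic rules. Their systems for residues modulo $8$ simulate the Collatz map except on omitted classes. The cases left open omit $0$, $1$, $5$, $7$, or both $5$ and $7$. The systems $\mathcal S_1$ and $\mathcal S_2$ are the two unsolved subsystems for odd trajectories, and $\mathcal M$ is the system for Mahler's $3/2$ problem.

A \emph{matrix proof} is a finite sequence of steps. Each step gives a measure that weakly orients all remaining rules, and removes rules that it orients strictly. The proof is complete when no dynamic rule is left or no rule of $\rB$ is left. Different steps may use different semirings and dimensions.

\begin{theorem}\label{thm:challenges}
None of the systems in Table~\ref{tab:branches} has a complete matrix proof.
\end{theorem}

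\begin{table}[ht]
\centering
\caption{Two branches, in the variable $x$, simulated by each system.}\label{tab:branches}
\smallskip
\begin{tabular}{llll}
\toprule
System & Iterate & Expanding branch $A$ & Branch $B$\\
\midrule
$\rT$ & $x$ & $2m+1\mapsto3m+2$ & $2m\mapsto m$\\
Omit $1\bmod8$ & $8x+7$ & $2m+1\mapsto3m+2$ & $32m+6\mapsto27m+5$\\
Omit any of $0,5,7\bmod8$ & $8x+1$ & $8m+7\mapsto9m+8$ & $4m\mapsto3m$\\
$\mathcal S_1$ & $2x+1$ & $2m+1\mapsto3m+2$ & $4m+2\mapsto m$\\
$\mathcal S_2$ & $2x+1$ & $2m+1\mapsto3m+2$ & $4m\mapsto3m$\\
$\mathcal M$ & $x$ & $2m\mapsto3m$ & $4m+1\mapsto9m+3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
For $\rT$, $\mathcal S_1$, $\mathcal S_2$, and $\mathcal M$, the listed branches are dynamic rules of the system. The second row follows the residues $7,7$ and $7,3,5,4,6,7$ modulo $8$ under $T$. The third row follows $1,6,3,1$ and $1,2,1$. If odd steps are split into $n\mapsto3n+1$ and a halving, the only new residue in the third row is $4$.

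In every row, a measure evaluated at the binary string for the iterate is a weight function of $x$. For large $j$, the branches $A^jB$ and $BA^j$ are expanding and have disjoint domains. Their derivations use a dynamic rule. They also create a ternary digit, and so use a rule of $\rB$.

Given such a derivation and a complete matrix proof, let $a$ be the first step that removes a rule used in the derivation. The first $a$ measures do not increase along it, and the $a$th drops by at least $1$. So the tuple of measures ranks both branches, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Semantic labelling with finite models~\cite{Zan95} between the steps does not help. The labelled string is computed from the original one by a finite automaton, so a measure on labelled strings still gives a weight function. Derivations lift to the labelled system, and the same proof applies.
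\end{remark}

\subsection{Collatz Trajectories Modulo Powers of $2$}

Fix $k\ge1$. The \emph{residue graph} has the residues modulo $2^k$ as vertices. Each residue $\rho$ modulo $2^{k+1}$ is an edge from $\rho\bmod2^k$ to $T(\rho)\bmod2^k$. Its \emph{multiplier} is $1/2$ if $\rho$ is even and $3/2$ if $\rho$ is odd. A cycle is \emph{expanding} if the product of its multipliers exceeds $1$. For a subgraph $\Gamma$, let $T_\Gamma$ be the restriction of $T$ to the integers whose residue is an edge of $\Gamma$.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a strongly connected subgraph with at least one edge. Some tuple of weight functions ranks $T_\Gamma$ if and only if $\Gamma$ is a single cycle or has no expanding cycle. In that case one weight function with natural coefficients suffices.
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ has an expanding cycle $A$ and an edge outside $A$. Let $B$ be a closed walk through that edge, based at a vertex $c$ of $A$. The closed walks $A^jB$ and $BA^j$ have the same length. They are distinct, since otherwise $A$ and $B$ would be powers of one walk. For large $j$ they are expanding.

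An edge $\rho$, with $0\le\rho<2^{k+1}$, acts on $x=\lfloor n/2^k\rfloor$ as the branch
\[
2m+\lfloor\rho/2^k\rfloor\mapsto pm+\lfloor T(\rho)/2^k\rfloor,
\]
where $p\in\{1,3\}$ is twice its multiplier and $T(0)=0$. So the two walks act as expanding branches with disjoint domains. Apply Theorem~\ref{thm:main} to the weight functions $x\mapsto f_a(2^kx+c)$.

Suppose next that no cycle is expanding. The product along each cycle is then less than $1$, and remains so if all multipliers are increased by a small factor $1+\eps$. Let $\lambda(v)$ be the largest product of increased multipliers along a walk from $v$, allowing the empty walk. After scaling and rounding, we get positive integers $\lambda(v)$ with $\lambda(v)>\lambda(v')\cdot(\text{multiplier})$ on every edge from $v$ to $v'$. Then $\lambda(n\bmod2^k)\,n$ ranks $T_\Gamma$, where $\lambda=0$ outside $\Gamma$.

Finally, let $\Gamma$ be a single cycle. The affine maps along it have a periodic orbit $(\xi_v)$ of rationals with odd denominators, indexed by the vertices. For $n\equiv v\pmod{2^k}$, let $f(n)$ be the $2$-adic valuation of $n-\xi_v$. Put $f(n)=0$ if $n=\xi_v$ or if $n$ belongs to no vertex. Each step multiplies $n-\xi_v$ by $1/2$ or $3/2$, so $f$ drops by $1$ for large $n$. If $\xi_v=a/b$, a finite automaton reading $n$ from the right can produce the digits of $bn-a$ and count its trailing zeros. So $f$ is rational with natural coefficients.
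\end{proof}

\section{Related Work}

\paragraph{Limits of matrix interpretations.}
The closest earlier result that we know is the theorem of Yolcu, Aaronson, and Heule~\cite[Section~3.1.1]{YAH} on Zantema's unary system. It uses Berstel's theorem and an argument that they credit to Zaimi. It also exploits an increasing stretch of trajectory, but is specific to unary numerals and natural coefficients. Our results concern binary numerals and do not formally contain theirs. The branches in the third row of Table~\ref{tab:branches} appear in~\cite[Section~4.5]{YAH}.

\paragraph{Residue graphs.}
The correspondence between residues and sequences of branches goes back to Terras~\cite{Ter}. Monks, Monks, Monks, and Monks~\cite{MMMM} used cycles in residue graphs to find classes that every divergent trajectory must meet. Vasilyev~\cite{Vas} uses certificates of the form $\lambda(n\bmod2^k)\,n$ and identifies expanding cycles as the obstruction to them. The positive half of Theorem~\ref{thm:dichotomy} rests on these familiar ideas. The negative half is the new part.

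\paragraph{Normality and automata.}
Lemma~\ref{lem:host} is a $2$-adic version of the argument in Host's equidistribution theorem~\cite{Host}. The window argument in Lemma~\ref{lem:windows} is the usual route to Agafonov's theorem; see Carton~\cite{Car}. Bienvenu, Cifuentes, and Gimbert~\cite{BCG} characterize normality through automata and random matrix products.

\section{Conclusions}

No increase in dimension or in solver time will produce a matrix proof for $\rT$ or for the systems in Table~\ref{tab:branches}. Changing the rules cannot help either, as long as the system carries out the steps of the map on binary numerals. By Theorem~\ref{thm:dichotomy}, on a strongly connected set of residues modulo a power of $2$, these ranking functions can express only uniform contraction or the impossibility of repeating one cycle forever.

Two limits of our argument remain. We do not treat automata with coefficients of both signs, so we leave open whether a nonnegative $2$-regular sequence in the sense of Allouche and Shallit~\cite{AS} can rank $T$. Cancellation defeats our lower bounds in that setting. We also do not treat encodings from which the binary digits cannot be read by a finite automaton. An automated proof of the conjecture by matrix interpretations would need such an encoding.

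\end{document}
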